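# Secrecy Capacity Without Joint Encoding: Exact Optimality of Linear Precoding in Gaussian Broadcast, Multiple-Access and Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The secrecy capacity region of the two-receiver MIMO Gaussian broadcast channel is achieved by secret dirty-paper coding (S-DPC), which encodes the two messages jointly. We prove that a sum of independently encoded codewords achieves exactly the same region whenever an explicit determinant inequality holds. Under an average power constraint, we determine the antenna configurations in which such linear precoding is optimal. It attains the secrecy sum capacity at all sufficiently large powers for almost every channel if and only if the receivers together have more antennas than the transmitter. The encoders share no randomness, so they can also be placed at different transmitters. This gives the exact secrecy capacity regions, on open sets of non-degraded channels, of the Gaussian wiretap channel with a helper, the Gaussian multiple-access wiretap channel, and the multiple-antenna interference channel with confidential messages. The codes are shaped lattice coset codes aligned along generalized eigenvectors of the two channels.

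## I. Introduction

Wyner's wiretap channel [1] was extended in [2] to broadcast and interference channels in which each receiver eavesdrops on the other. Liu, Liu, Poor and Shamai [3] solved the MIMO Gaussian broadcast channel (BC): under a matrix power constraint, S-DPC gives both users their wiretap capacities at once. Fakoorian and Swindlehurst [4] asked when it can be replaced by linear precoding, in which two independently encoded signals are added. They proved that this is possible when two generalized eigenspaces are orthogonal. For an average power constraint they gave a suboptimal design.

With separate transmitters, joint encoding is impossible and much less is known. Tekin and Yener [5] studied the multiple-access wiretap channel. Tang *et al.* [6] studied the wiretap channel with a helper, and gave a Sato-type bound that is tight for degraded channels. Structured codes outperform Gaussian random codes in these models [7]–[9], and have led to results on secure degrees of freedom and to capacity approximations [8], [10], [11]. To our knowledge, they had not been shown to attain the secrecy capacity of these non-degraded channels exactly.

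In this paper we show that independent encoders can attain the full cooperative secrecy capacity. A wiretap code spends part of its rate on dummy randomness. Once that part is large enough, separate encoders can generate it, and the channel adds their contributions with no loss of secrecy rate. We apply this to the BC, prove a converse showing that joint encoding is sometimes necessary, and then treat separate transmitters.

Several ingredients are borrowed. Using one linear code at several encoders is due to Körner and Marton [12], and underlies compute-and-forward [13] and its scaled and shaped versions [14], [15]. Distributed lattice precancellation appears in [16], and Gaussian-shaped wiretap lattices in [17]. Our analysis combines the binning method of [18] with hashing of block sources [19]. The new step is to align the codes along the generalized eigenvectors of [3], rather than along either receiver's channel, and to show that the resulting rates meet the converse.

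Section II gives the models. Sections III and IV treat the BC under matrix and average power constraints, and Section V treats separate transmitters. Section VI contains examples and Section VII concludes.

**Notation:** Matrices and deterministic vectors are bold. We write $|\mathbf A|$ for the determinant, $\mathbf A^\dagger$ for the pseudoinverse, $[x]^+=\max(x,0)$ and $\bar j=3-j$. Discrete and differential entropies are $H(\cdot)$ and $h(\cdot)$, and logarithms are natural. Gaussian vectors are zero-mean and circularly symmetric. All proofs also apply to real channels, with the rates halved.

## II. Broadcast Channel, S-DPC and Separate Encoders

The transmitter has $n_t$ antennas and receiver $j$ has $m_j$ antennas. The outputs are
$$Y_1=\mathbf HX+Z_1,\qquad Y_2=\mathbf GX+Z_2, \tag{1}$$
with independent $\mathcal{CN}(0,\mathbf I)$ noises. The messages $W_1,W_2$ are independent and uniform. Receiver $j$ must decode $W_j$ with vanishing error probability, and we require $I(W_j;Y_{\bar j}^n)\to0$. All converses below need only $I(W_j;Y_{\bar j}^n)=o(n)$. Rate regions are closed by definition.

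The matrix power constraint is $\frac1n\sum_i\mathbb E\{X[i]X[i]^H\}\preceq\mathbf S$. The average power constraint bounds the trace of the left side by $P_t$.

Put $f(\mathbf K)=\log|\mathbf I+\mathbf{HKH}^H|-\log|\mathbf I+\mathbf{GKG}^H|$. By [3], the secrecy capacity region $\mathcal C_s(\mathbf S)$ is the rectangle with corner
$$R_1^*(\mathbf S)=\max_{0\preceq\mathbf K\preceq\mathbf S}f(\mathbf K),\qquad R_2^*(\mathbf S)=\max_{0\preceq\mathbf K\preceq\mathbf S}\{-f(\mathbf K)\}. \tag{2}$$
The region $\mathcal C_s(P_t)$ is the union of these rectangles over $\mathrm{Tr}\,\mathbf S\le P_t$. It is compact, and convex by time sharing.

Choose an invertible $\mathbf C$ and a diagonal $\mathbf\Lambda$ with
$$\mathbf C^H(\mathbf I+\mathbf S^{1/2}\mathbf H^H\mathbf H\mathbf S^{1/2})\mathbf C=\mathbf\Lambda,\qquad \mathbf C^H(\mathbf I+\mathbf S^{1/2}\mathbf G^H\mathbf G\mathbf S^{1/2})\mathbf C=\mathbf I. \tag{3}$$
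Write $\mathbf\Lambda=\mathrm{diag}(\mathbf\Lambda_1,\mathbf\Lambda_2)$ and $\mathbf C=[\mathbf C_1\ \mathbf C_2]$, where $\mathbf\Lambda_1$ holds the $b$ eigenvalues greater than one. Then [3], [4]
$$R_1^*=\log|\mathbf\Lambda_1|,\qquad R_2^*=-\log|\mathbf\Lambda_2|,$$
and the first maximum in (2) is attained at
$$\mathbf K^*=\mathbf S^{1/2}\mathbf C_1(\mathbf C_1^H\mathbf C_1)^{-1}\mathbf C_1^H\mathbf S^{1/2}.$$

**Lemma 1.** Let $V=(V_1;V_2)\sim\mathcal{CN}(0,(\mathbf C^H\mathbf C)^{-1})$, with $V_1\in\mathbb C^b$, and let $X=\mathbf S^{1/2}\mathbf CV$. Then
$$\mathrm{Cov}(X)=\mathbf S,\qquad \mathrm{Cov}(V|Y_1)=\mathbf\Lambda^{-1},\qquad \mathrm{Cov}(V|Y_2)=\mathbf I.$$

*Proof.* The first identity is immediate. The left sides of (3) are the two posterior precision matrices of $V$. ∎

A code uses **linear precoding** if $X^n=X_1^n+X_2^n$, where $X_j^n$ is generated from $W_j$ and randomness private to encoder $j$. This is the architecture of [4, Theorem 1], except that we allow arbitrary codebooks and decoders.

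More generally, consider $N$ separate transmitters:
$$Y_1=\sum_{k=1}^N\mathbf H_kX_k+Z_1,\qquad Y_2=\sum_{k=1}^N\mathbf G_kX_k+Z_2. \tag{4}$$
Transmitter $k$ has matrix constraint $\mathbf S_k$, private randomness, and possibly a message $W_{jk}$ of rate $R_{jk}$ for receiver $j$. All messages are independent. The reliability and secrecy requirements apply to $W_j=(W_{jk})_k$.

Subtracting each encoder's mean does not affect reliability or secrecy and does not increase its second moment. We may therefore assume that the inputs are uncorrelated. The stacked input is then a code for the BC with $\mathbf H=[\mathbf H_1\cdots\mathbf H_N]$, $\mathbf G=[\mathbf G_1\cdots\mathbf G_N]$ and $\mathbf S=\mathrm{diag}(\mathbf S_1,\dots,\mathbf S_N)$. This gives the **cooperative bound**
$$\sum_kR_{jk}\le R_j^*(\mathbf S). \tag{5}$$

## III. Optimality of Linear Precoding Under a Matrix Constraint

This section addresses two questions.

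(a) Which secrecy rates can separate encoders achieve if each receiver decodes only a sum of their signals?

(b) When do these rates reach the S-DPC corner?

Let $\mathcal J\subseteq\{1,2\}$ be the set of receivers that are served. Transmitter $k$ contributes to those in $\mathcal J_k\subseteq\mathcal J$, where $\mathcal J_N=\mathcal J$. Choose jointly Gaussian tuples $(X_k,(A_{jk})_{j\in\mathcal J_k})$, independent across $k$. We require that $\mathrm{Cov}(X_k)\preceq\mathbf S_k$, that $A_{jk}\in\mathbb C^{b_j}$, and that the $A_{jk}$ have a nonsingular joint covariance. Put
$$V_j=\sum_{k:\,j\in\mathcal J_k}A_{jk},$$
with $V_j$ empty if $j\notin\mathcal J$. Let $A_{<k}$ collect all $A_{ik'}$ with $k'<k$.

**Theorem 1.** Suppose that real numbers $(\gamma_j)_{j\in\mathcal J}$ satisfy, for every $j\in\mathcal J$,
$$\gamma_j\le h(V_j\mid V_{\bar j},Y_{\bar j}), \tag{6}$$
$$\sum_{i\in\mathcal T}\gamma_i\le h\big((A_{ik})_{i\in\mathcal T}\mid A_{<k},V_1,V_2,Y_{\bar j}\big)\qquad(k<N,\ \emptyset\ne\mathcal T\subseteq\mathcal J_k). \tag{7}$$
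Then all nonnegative rates $R_{jk}$, $j\in\mathcal J_k$, with
$$\sum_kR_{jk}\le[\gamma_j-h(V_j|Y_j)]^+$$
are achievable on (4).

*Proof.* See Appendix A. ∎

With equality in (6), the rate is $I(V_j;Y_j)-I(V_j;V_{\bar j},Y_{\bar j})$, which is the rate that a joint encoder obtains in [2]. Thus (7) is a condition under which separating the encoders costs nothing. The next theorem applies it to question (b).

**Theorem 2.** For every $\mathbf H,\mathbf G$ and $\mathbf S\succeq0$, linear precoding achieves
$$R_1=\Big[R_1^*-\big[b\log4-\log|\mathbf I+\mathbf{GK}^*\mathbf G^H|\big]^+\Big]^+,\qquad R_2=R_2^*.$$
In particular, it achieves all of $\mathcal C_s(\mathbf S)$ if
$$|\mathbf I+\mathbf{GK}^*\mathbf G^H|\ge4^b, \tag{8}$$
or if the same condition holds with the users exchanged.

*Proof.* Take $V$ from Lemma 1, and let $\mathbf\Sigma=\mathrm{Cov}(V_1|V_2)=(\mathbf C_1^H\mathbf C_1)^{-1}$. By (3),
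$$|\mathbf I+\mathbf{GK}^*\mathbf G^H|=|\mathbf I+\mathbf\Sigma(\mathbf I-\mathbf C_1^H\mathbf C_1)|=|\mathbf\Sigma|.$$
Write $V_1=\mathbb E\{V_1|V_2\}+A+A'$, where $A,A',V_2$ are independent and $A,A'\sim\mathcal{CN}(0,\mathbf\Sigma/2)$. Apply Theorem 1 with $N=2$, $\mathbf H_k=\mathbf H$, $\mathbf G_k=\mathbf G$, $\mathcal J_1=\{1\}$, $\mathcal J_2=\{1,2\}$, and
$$A_{11}=A,\qquad A_{12}=\mathbb E\{V_1|V_2\}+A',\qquad A_{22}=V_2,$$
$$X_1=\mathbf S^{1/2}\mathbf C_1A_{11},\qquad X_2=\mathbf S^{1/2}(\mathbf C_1A_{12}+\mathbf C_2A_{22}).$$
Variables of dimension zero are omitted. The covariances of the two inputs are $\mathbf S_1=\mathbf K^*/2$ and $\mathbf S_2=\mathbf S-\mathbf K^*/2$.

The outputs depend on the inputs only through $V$. Hence, for both $j$,
$$h(A_{11}|V,Y_j)=h(A|A+A')=\log|\pi e\mathbf\Sigma/4|.$$
By Lemma 1, conditions (6) and (7) hold with
$$\gamma_1=\min\{b\log\pi e,\ \log|\pi e\mathbf\Sigma/4|\},\qquad\gamma_2=\log|\pi e\mathbf\Lambda_2^{-1}|.$$
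Subtracting $h(V_1|Y_1)=\log|\pi e\mathbf\Lambda_1^{-1}|$ and $h(V_2|Y_2)=(n_t-b)\log\pi e$ gives the stated rates. ∎

**Remark 1.** The logarithm of the left side of (8) is the dummy rate of user 1's wiretap code. Two bits of dummy rate per complex stream therefore suffice, whether or not the condition $\mathbf C_1^H\mathbf C_2=0$ of [4] holds. Encoder 1 never learns the interference. Instead, encoder 2 makes its contribution to $V_1$ a dummy codeword of user 1's code.

## IV. Linear Precoding Under an Average Power Constraint

Say that receiver 1 has a *shared advantage* if some $\boldsymbol\phi\in\mathrm{range}(\mathbf H^H)\cap\mathrm{range}(\mathbf G^H)$ satisfies
$$\boldsymbol\phi^H(\mathbf H^H\mathbf H)^\dagger\boldsymbol\phi<\boldsymbol\phi^H(\mathbf G^H\mathbf G)^\dagger\boldsymbol\phi. \tag{9}$$
This means that both receivers have an unbiased linear estimate of $\boldsymbol\phi^HX$, and receiver 1 has the better one. A shared advantage for receiver 2 is defined by the reverse inequality.

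**Theorem 3.** If receiver $j$ has a shared advantage, there is a finite $c=c(\mathbf H,\mathbf G)$ with the following property. Whenever $c/P_t<\mu\le1$, linear precoding achieves every point of $\mathcal C_s(P_t)$ that maximizes $\mu R_j+(1-\mu)R_{\bar j}$.

If both receivers have a shared advantage, linear precoding achieves all of $\mathcal C_s(P_t)$ for every sufficiently large $P_t$.

*Proof.* See Appendix B. ∎

When the row spaces of $\mathbf H$ and $\mathbf G$ meet only at zero, joint encoding can be necessary.

**Theorem 4.** Let $\mathbf F=[\mathbf H;\mathbf G]$ have full row rank, and put
$$d_0=\frac{|\mathbf{FF}^H|}{|\mathbf{HH}^H|\,|\mathbf{GG}^H|}.$$
If $e^{-1/4}<d_0<1$, then the secrecy sum capacity exceeds the best sum rate of linear precoding by an amount bounded away from zero as $P_t\to\infty$.

*Proof.* See Appendix C. ∎

**Corollary 1.** Linear precoding attains the secrecy sum capacity at all sufficiently large powers, for almost every $(\mathbf H,\mathbf G)$, if and only if $n_t<m_1+m_2$. In that case the same holds for every weighted sum with fixed positive weights.

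*Proof.* If $n_t<m_1+m_2$, the row spaces of full-rank $\mathbf H$ and $\mathbf G$ intersect nontrivially. Replacing $\mathbf H$ by $t\mathbf H$ divides the left side of (9) by $t^2$, so the two forms agree on the intersection for at most one $t>0$. By Fubini's theorem, almost every channel gives some receiver a shared advantage, and Theorem 3 applies. If $n_t\ge m_1+m_2$, the hypothesis of Theorem 4 defines a nonempty open set. ∎

## V. Secrecy Capacity With Separate Transmitters

### A. Multiple-Access Wiretap Channels and Helpers

Suppose that all messages in (4) are intended for receiver 1. A helper is a transmitter whose rate is zero. Form $\mathbf C$ and $\mathbf\Lambda$ for the stacked channel of (5). We assume $b\ge1$, since otherwise no positive rate is achievable.

Split the first $b$ rows of $\mathbf C^{-1}$ by transmitter as $[\mathbf L_1\cdots\mathbf L_N]$, and split $\mathbf C_1$ into row blocks $\mathbf C_{11},\dots,\mathbf C_{1N}$. Consider two conditions.

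**(i)** Every $\mathbf L_k$ has rank $b$. With independent $\Xi_k\sim\mathcal{CN}(0,\mathbf I)$, $X_k=\mathbf S_k^{1/2}\Xi_k$, $A_k=\mathbf L_k\Xi_k$ and $V_1=\sum_kA_k$,
$$|\mathrm{Cov}(A_k\mid A_{<k},V_1,Y_2)|\ge1\qquad(k<N).$$

**(ii)** Every $\mathbf C_{1k}$ has rank $b$. With independent $B_k\sim\mathcal{CN}(0,(\mathbf C_{1k}^H\mathbf C_{1k})^{-1})$, $X_k=\mathbf S_k^{1/2}\mathbf C_{1k}B_k$ and $D_k=B_k-B_N$,
$$|\mathrm{Cov}(D_k\mid D_{<k},Y_1)|\le|\mathbf\Lambda_1|^{-1}\qquad(k<N).$$

**Theorem 5.** If (i) or (ii) holds, the secrecy capacity region is the simplex
$$R_{1k}\ge0,\qquad\sum_kR_{1k}\le\log|\mathbf\Lambda_1|.$$
In particular, any one transmitter helped by the others has secrecy capacity $\log|\mathbf\Lambda_1|$.

*Proof.* The converse is (5). Under (i), $V_1$ is the variable of Lemma 1, and Theorem 1 applies with $\mathcal J_k=\{1\}$ and $\gamma_1=h(V_1|Y_2)=b\log\pi e$. Case (ii) uses a second scheme, given in Appendix D. ∎

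**Remark 2.** For single-antenna terminals and every $N\ge2$, condition (i) holds on a nonempty open set of non-degraded channels. Take $\mathbf S_k=1$, $\mathbf H_k=4$ and $\mathbf G_k=2$. Then $V_1\propto\sum_iX_i$, and (i) holds strictly because
$$\mathrm{Var}\Big(X_k\Bigm|X_{<k},\sum_iX_i\Big)\ge\frac12>\frac N{1+4N}=\mathrm{Var}\Big(\sum_iX_i\Bigm|Y_2\Big).$$
The top eigenvalue is simple and $b=1$ nearby, so (i) persists under small changes of all gains. Almost every such change gives a non-degraded channel.

For two single-antenna transmitters the result is explicit. Absorb the powers into the gains, so that $\mathbf S=\mathbf I$, $\mathbf H=\mathbf h^H$ and $\mathbf G=\mathbf g^H$. Let $\mathbf h,\mathbf g\in\mathbb C^2$ be linearly independent, and put $s_1=1+\|\mathbf h\|^2$ and $s_2=1+\|\mathbf g\|^2$. The eigenvalues $\lambda_1>1>\lambda_2$ in (3) are the roots of
$$s_2\lambda^2-\big(s_1+s_2+\|\mathbf h\|^2\|\mathbf g\|^2-|\mathbf h^H\mathbf g|^2\big)\lambda+s_1=0. \tag{10}$$
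Define
$$q_1(\mathbf v)=\mathbf v^H(\mathbf I+\mathbf{hh}^H)^{-1}\mathbf v,\qquad q_2(\mathbf v)=\mathbf v^H(\mathbf I+\mathbf{gg}^H)^{-1}\mathbf v.$$
Let $\mathbf v$ and $\mathbf u$ be unit vectors that respectively maximize and minimize $q_2/q_1$.

**Corollary 2.** The secrecy capacity region is $R_{11}+R_{12}\le\log\lambda_1$ if
$$|v_1v_2|\ge\sqrt{s_2}\,q_2(\mathbf v)\qquad\text{or}\qquad|u_1u_2|\ge\sqrt{s_1}\,q_1(\mathbf u). \tag{11}$$
Let $\kappa=|v_1v_2|$ if $s_1\ge s_2$, and $\kappa=|u_1u_2|$ otherwise. Then (11) holds whenever
$$\lambda_1+1\le\frac{\kappa s_1}{\sqrt{\min(s_1,s_2)}}. \tag{12}$$

*Proof.* See Appendix D. ∎

**Remark 3.** Some condition is needed. For fixed generic gains, the cooperative bound has one degree of freedom, whereas the channel with one helper has only one half [8]. For $s_1=s_2$ and $\kappa$ bounded away from zero, (12) allows rates up to $\frac12\log s_1-O(1)$, which is the order of that limit.

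### B. Interference Channels

Let $N=2$ and $\mathbf F_k=[\mathbf H_k;\mathbf G_k]$, and assume that $\mathbf Q_k=\mathbf F_k\mathbf S_k\mathbf F_k^H\succ0$. This is the generic case when each transmitter has at least $m_1+m_2$ antennas.

Put $\mathbf Q=\mathbf Q_1+\mathbf Q_2$. Form $\mathbf C$ and $\mathbf\Lambda$ for the BC with channel matrices $[\mathbf I\ \ 0]$ and $[0\ \ \mathbf I]$ and constraint $\mathbf Q$. Let
$$\mathbf\Sigma=\big(\mathbf C^H\mathbf Q^{1/2}(\mathbf Q_1^{-1}+\mathbf Q_2^{-1})\mathbf Q^{1/2}\mathbf C\big)^{-1},$$
partitioned in the same way as $\mathbf\Lambda$.

**Theorem 6.** Suppose that
$$|\mathbf\Sigma_{11}|\ge1,\qquad|\mathbf\Sigma_{22}|\ge|\mathbf\Lambda_2|^{-1},\qquad|\mathbf\Sigma|\ge|\mathbf\Lambda_2|^{-1}. \tag{13}$$
Then the secrecy capacity region with all four messages is
$$R_{11}+R_{12}\le\log|\mathbf\Lambda_1|,\qquad R_{21}+R_{22}\le-\log|\mathbf\Lambda_2|.$$
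In particular, the region of the interference channel ($R_{12}=R_{21}=0$) is the S-DPC rectangle.

*Proof.* For any code with centered inputs, $\mathbf F_1X_1+\mathbf F_2X_2$ satisfies the constraint $\mathbf Q$. The converse therefore follows from (2).

For achievability, take $X_k\sim\mathcal{CN}(0,\mathbf S_k)$ and $(A_{1k};A_{2k})=\mathbf C^{-1}\mathbf Q^{-1/2}\mathbf F_kX_k$. Then $V$ is as in Lemma 1, and the outputs depend on the inputs only through $V$. The covariance of $(A_{11};A_{21})$ given $V$ is $\mathbf\Sigma$. With $\gamma_1=b\log\pi e$ and $\gamma_2=\log|\pi e\mathbf\Lambda_2^{-1}|$, condition (6) holds with equality and (7) becomes (13). ∎

## VI. Numerical Results

**A broadcast channel.** The first example of [4], taken from [3], has $P_t=12$ and
$$\mathbf H=\begin{bmatrix}0.3&2.5\\2.2&1.8\end{bmatrix},\qquad\mathbf G=\begin{bmatrix}1.3&1.2\\1.5&3.9\end{bmatrix}.$$
There, linear precoding was found to be numerically close to S-DPC. We show that it achieves the entire region exactly.

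The pencil $(\mathbf H^H\mathbf H,\mathbf G^H\mathbf G)$ has eigenvalues $\sigma_1\approx4.082$ and $\sigma_2\approx1/1.774$. Thus $\mathbf H^H\mathbf H-\mathbf G^H\mathbf G$ is indefinite, and (3) gives $b\le1$ for every $\mathbf S$. If (8) fails, then $\mathbf K^*=\mathbf{kk}^H$ with $\|\mathbf{Gk}\|^2<3$, so
$$e^{R_1^*}<(1+3\sigma_1)/4<3.32.$$
If the exchanged condition fails, then likewise $e^{R_2^*}<(1+3/\sigma_2)/4<1.59$. But $\mathbf S=6\mathbf I$ gives $(e^{R_1^*},e^{R_2^*})\approx(3.357,1.758)$. Hence no Pareto-optimal $\mathbf S$ fails both conditions, and Theorem 2 covers the whole boundary.

**A multiple-access wiretap channel.** Consider the real channel with unit powers
$$Y_1=10X_1+9X_2+Z_1,\qquad Y_2=9X_1+10X_2+Z_2.$$
Here $s_1=s_2=182$, $\lambda_1=1/\lambda_2=26/7$, $\mathbf v=(6,5)/\sqrt{61}$ and $q_2(\mathbf v)=11/427$. The first inequality in (11) reads $30\ge\frac{11}7\sqrt{182}\approx21.2$. The secrecy capacity region is therefore
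$$R_{11}+R_{12}\le\tfrac12\log_2\tfrac{26}7\approx0.947\text{ bits}.$$
For comparison, the Gaussian-codebook schemes of [5], [6], including power control and noise jamming, have sum rate at most $\sup\psi-\inf\psi$, where
$$\psi(p_1,p_2)=\tfrac12\log_2\frac{1+100p_1+81p_2}{1+81p_1+100p_2},\qquad p_1,p_2\ge0.$$
This bound is $\log_2(100/81)\approx0.304$ bits, less than a third of capacity.

**An interference channel.** Give each transmitter two antennas, with $\mathbf H_k=[10\ \ 9]$, $\mathbf G_k=[9\ \ 10]$ and $\mathbf S_k=\mathbf I/2$. Then $\mathbf\Sigma=\mathrm{Cov}(V)/4$, and
$$\Sigma_{11}=\lambda_2\Sigma_{22}=\tfrac{427}{44}>1,\qquad|\mathbf\Sigma|=\tfrac{182}{16}>\tfrac{26}7.$$
All inequalities in (13) are strict. Theorem 6 therefore gives the capacity region for all gains and matrix constraints in a neighborhood of this example.

## VII. Conclusions

Independent lattice encoders attain the cooperative secrecy capacity once the code contains enough dummy randomness. For the BC, this identifies exactly the antenna configurations in which linear precoding is generically optimal at high power. For separate transmitters, it yields exact capacity regions on open sets of non-degraded channels.

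The determinant conditions are sufficient, and we have not shown them to be necessary. The capacity regions with separate transmitters remain undetermined for general gains. Our codes are obtained by an existence argument, and we make no claim about their complexity.

## Appendix A: Proof of Theorem 1

Call a quantity *negligible* if it decays exponentially in $n$. Call a finite-valued $T$ *nearly uniform given $Z$* if $P_{TZ}$ is at negligible total variation distance from $\mathrm{Unif}\times P_Z$.

This property is preserved if we apply a bijection to $T$, replace $Z$ by a function of $Z$, or move some coordinates of $T$ into the conditioning. The triangle inequality also gives a chain rule: if $T$ is nearly uniform given $Z$, and $T'$ is nearly uniform given $(T,Z)$, then $(T,T')$ is nearly uniform given $Z$.

We first prove three standard tools in the form that we need.

**Lemma 2 (quantization).** Let $(A,Y)$ be jointly Gaussian with $\mathrm{Cov}(A|Y)\succ0$. Let $\mathbf U$ be an integer matrix of determinant $\pm1$, and split $\Theta=\mathbf UA$ into blocks $\Theta_t\in\mathbb C^{d_t}$. Put $\hat A=\lfloor A/\delta\rfloor$, rounding real and imaginary parts, and put $\hat\Theta=\mathbf U\hat A\bmod p$ for a prime $p$. Then
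$$\lim_{\delta\to0}\lim_{p\to\infty}\big[H(\hat\Theta_t|\hat\Theta_{<t},Y)+2d_t\log\delta\big]=h(\Theta_t|\Theta_{<t},Y).$$

*Proof.* An integer vector $T$ of finite entropy has $H(T\mid T\bmod p)\to0$. The inner limit therefore removes the reduction modulo $p$, and we may work over the integers.

The bracket then equals $h(\delta(\hat\Theta_t+U)\mid\hat\Theta_{<t},Y)$, where $U$ is independent and uniform on the unit cube. Subtract the linear estimate of $\Theta_t$ from $(\Theta_{<t},Y)$, evaluated at $(\delta\hat\Theta_{<t},Y)$. Since $\delta\hat\Theta-\Theta=O(\delta)$ uniformly, the Gaussian maximum-entropy bound shows that the upper limit of the bracket is at most $h(\Theta_t|\Theta_{<t},Y)$.

On the other hand, the brackets sum to
$$H(\hat A|Y)+2\sum_td_t\log\delta\ \ge\ h(A|Y)=\sum_th(\Theta_t|\Theta_{<t},Y).$$
Hence each bracket converges to its upper bound. ∎

A matrix over $\mathbb F_p$ with $\ell$ rows has *rate* $\rho$ if $(\ell/n)\log p\to\rho$.

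**Lemma 3 (hashing).** Let $(\Theta_1^n,\Theta_2^n,Z^n)$ be i.i.d., with each $\Theta_i$ a vector over $\mathbb F_p$. Let $\mathbf M_1,\mathbf M_2$ be uniformly random matrices of rates $\rho_1,\rho_2$, independent of each other and of the source.

(a) If $\rho_1>H(\Theta_1|Z)$, then $\Theta_1^n$ is recoverable from $(\mathbf M_1,\mathbf M_1\Theta_1^n,Z^n)$ with negligible error.

(b) If $\sum_{i\in\mathcal T}\rho_i<H(\Theta_{\mathcal T}|Z)$ for every nonempty $\mathcal T\subseteq\{1,2\}$, then $(\mathbf M_1\Theta_1^n,\mathbf M_2\Theta_2^n)$ is nearly uniform given $(\mathbf M_1,\mathbf M_2,Z^n)$. The same holds for a single variable.

*Proof.* Write $H_{\mathcal T}=H(\Theta_{\mathcal T}|Z)$ and fix a small $\eta>0$. The variable $-\log P(\Theta_{\mathcal T}|Z)$ has exponential moments because the alphabet of $\Theta_{\mathcal T}$ is finite. So, apart from an event of negligible probability, $-\frac1n\log P(\Theta_{\mathcal T}^n|Z^n)$ is within $\eta$ of $H_{\mathcal T}$ for every $\mathcal T$. Call such sequences typical.

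For (a), there are at most $e^{n(H_{\{1\}}+\eta)}$ typical candidates. Each wrong one has the correct hash with probability $p^{-\ell_1}$.

For (b), fix $z^n$ and restrict the conditional law to typical sequences. Let $w$ be the remaining mass, let $q$ be its image under hashing, and put $L=p^{\ell_1+\ell_2}$. Two pairs that agree exactly in the components $\mathcal T$ collide with probability $\prod_{i\notin\mathcal T}p^{-\ell_i}$. Therefore
$$L\,\mathbb E\sum_u\big(q(u)-w/L\big)^2\le\sum_{\mathcal T\ne\emptyset}p^{\sum_{i\in\mathcal T}\ell_i}\,e^{-n(H_{\mathcal T}-\eta)}.$$
The right side is negligible. The Cauchy–Schwarz inequality and averaging over $z^n$ give the claim. ∎

**Lemma 4 (conversion to a code, after [18]).** Let the transmitters hold independent i.i.d. Gaussian sources. Source $k$ includes the input $X_k^n$, with $\mathrm{Cov}(X_k)\preceq(1-\eta)\mathbf S_k$ for some $\eta>0$. Let $\mathbf M$ be independent of the sources and noises. Let $(W_{1k},W_{2k},F_k)$ be a finite-valued function of $\mathbf M$ and source $k$, where $W_{jk}$ has alphabet size $e^{nR_{jk}+o(n)}$. Put $F=(F_k)_k$. Suppose that each $W_j$ is

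1. recoverable from $(\mathbf M,F,Y_j^n)$ with negligible error, and
2. nearly uniform given $(\mathbf M,F,W_{\bar j},Y_{\bar j}^n)$.

Then the rates $R_{jk}$ are achievable by separate encoders.

*Proof.* Given $(\mathbf M,F,W_1,W_2)$, the sources remain independent, and the law of source $k$ depends only on $(\mathbf M,F_k,W_{1k},W_{2k})$. Let encoder $k$ sample $X_k^n$ from this law. It sends zero if the conditioning event is null or if the empirical covariance of the sample violates $\mathbf S_k$.

By the chain rule, $(W_1,W_2)$ is nearly uniform given $(\mathbf M,F)$. Drawing the messages uniformly and independently of $(\mathbf M,F)$ therefore changes the joint law negligibly. Constraint violations also have negligible probability, by the Chernoff bound.

By averaging, there is one value of $(\mathbf M,F)$ for which both error probabilities are negligible and each $W_j$ is nearly uniform given $Y_{\bar j}^n$. Fix this value as part of the code. If $\tau$ is the corresponding total variation distance and $h_2$ is the binary entropy, continuity of entropy gives
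$$I(W_j;Y_{\bar j}^n)\le O(n)\tau+h_2(\tau)\to0.\qquad∎$$

We now prove the theorem. Scale every $X_k$ down slightly, leaving the $A_{jk}$ unchanged, and reduce the $\gamma_j$ so that (6) and (7) still hold. By continuity, this supplies the slack in Lemma 4 at an arbitrarily small cost in rate.

*Construction.* Put $\hat A_{jk}=\lfloor A_{jk}/\delta\rfloor\bmod p$, $\hat V_j=\sum_k\hat A_{jk}$ and $c_j=2b_j\log(1/\delta)$. The map from $(A_{jk})$ to $(V_1,V_2,A_{<N})$ is integral with determinant $\pm1$. Fix $\epsilon>0$. By Lemma 2, we can choose $\delta$ and $p$ so that the entropies in (6), (7) and $h(V_j|Y_j)$ are within $\epsilon$ of their discrete versions minus the corresponding constants $c_i$. We take $\delta$ small enough that the matrix rates below are positive.

For $j\in\mathcal J$, draw independent uniform matrices $\mathbf M_j$ of rate $\gamma_j+c_j-2\epsilon$, and let $\mathbf M$ collect them. All transmitters use the same $\mathbf M_j$. For each $j\in\mathcal J_k$, transmitter $k$ computes
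$$T_{jk}=\mathbf M_j\hat A_{jk}^n.$$
If receiver $j$ is to get a positive rate, it suffices to treat $\sum_kR_{jk}<\gamma_j-h(V_j|Y_j)-4\epsilon$. Select disjoint row blocks of $\mathbf M_j$: a block $\mathbf M_{j0}$ of rate $h(V_j|Y_j)+c_j+2\epsilon$, and blocks $\mathbf M_{jk}$ of rates $R_{jk}$. Put $W_{jk}=\mathbf M_{jk}\hat A_{jk}^n$. If receiver $j$ gets no rate, $W_j$ is empty. Let $F_k$ consist of all remaining entries of $(T_{jk})_j$.

*Reliability.* From $F$, receiver $j$ knows $\mathbf M_{j0}\hat V_j^n=\sum_k\mathbf M_{j0}\hat A_{jk}^n$. It recovers $\hat V_j^n$ by Lemma 3(a). It then computes
$$W_{jk}=\mathbf M_{jk}\hat V_j^n-\sum_{k'\ne k}\mathbf M_{jk}\hat A_{jk'}^n,$$
in which every subtracted term is part of $F$.

*Secrecy.* Fix $j\in\mathcal J$, and let $E=(\mathbf M,\hat V_{\bar j}^n,Y_{\bar j}^n)$. By (6) and Lemma 3(b), $\mathbf M_j\hat V_j^n$ is nearly uniform given $E$. By (7) and the same lemma, for each $k<N$ the tuple $(T_{ik})_{i\in\mathcal J_k}$ is nearly uniform given $(E,\hat V_j^n,\hat A_{<k}^n)$.

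This conditioning includes the matrices and determines all the earlier hashes. The chain rule therefore applies even though the matrices are reused. It shows that
$$\big(\mathbf M_j\hat V_j^n,\ (T_{ik})_{k<N,\,i\in\mathcal J_k}\big)$$
is nearly uniform given $E$.

Replacing $\mathbf M_j\hat V_j^n$ by $T_{jN}=\mathbf M_j\hat V_j^n-\sum_{k<N}T_{jk}$ is a bijection. Also, $T_{\bar jN}$, if present, is a function of $E$ and $(T_{\bar jk})_{k<N}$. Hence $(T_{jk})_k$ is nearly uniform given $(\mathbf M,(T_{\bar jk})_k,Y_{\bar j}^n)$. Moving its non-message entries into the conditioning gives the second hypothesis of Lemma 4. Letting $\epsilon\to0$ completes the proof. ∎

## Appendix B: Proof of Theorem 3

Take $j=1$. Write $\boldsymbol\phi=\mathbf H^H\mathbf a_1=\mathbf G^H\mathbf a_2$ with the solutions of least norm, so that $\mathbf a_2\in\mathrm{range}(\mathbf G)$. By (9), we can scale so that $\|\mathbf a_2\|=1$ and $\|\mathbf a_1\|^2=1-\alpha$, with $0<\alpha<1$. Define
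$$\beta=4^{n_t},\qquad\tau=\beta^2\|\mathbf G^\dagger\|^2,\qquad\Delta=\log\Big(1+\frac\alpha{1+\beta}\Big),\qquad c=\frac{2n_t\tau}\Delta.$$

We first show that if $\mathbf K\succeq0$ and $\mathbf N_2=\mathbf I+\mathbf{GKG}^H\preceq\beta\mathbf I$, then some $\mathbf x$ with $\|\mathbf x\|^2\le\tau$ satisfies
$$f(\mathbf K+\mathbf{xx}^H)\ge f(\mathbf K)+\Delta. \tag{14}$$
Put $\mathbf N_1=\mathbf I+\mathbf{HKH}^H$ and $w=\mathbf a_2^H\mathbf N_2\mathbf a_2=1+\boldsymbol\phi^H\mathbf K\boldsymbol\phi\le\beta$. Then $\mathbf a_1^H\mathbf N_1\mathbf a_1=w-\alpha$.

Take $\mathbf x=\mathbf G^\dagger\mathbf N_2\mathbf a_2$. We have $\|\mathbf x\|^2\le\tau$ and $\mathbf{Gx}=\mathbf N_2\mathbf a_2$, so
$$\mathbf x^H\mathbf G^H\mathbf N_2^{-1}\mathbf{Gx}=w,\qquad\mathbf a_1^H\mathbf{Hx}=\mathbf a_2^H\mathbf{Gx}=w.$$
The Cauchy–Schwarz inequality gives
$$\mathbf x^H\mathbf H^H\mathbf N_1^{-1}\mathbf{Hx}\ge\frac{w^2}{w-\alpha}\ge w+\alpha.$$
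By the determinant lemma, $f$ increases by at least $\log\frac{1+w+\alpha}{1+w}\ge\Delta$. This proves (14).

Now let $\mathbf S$ maximize $\mu R_1^*+(1-\mu)R_2^*$ subject to $\mathrm{Tr}\,\mathbf S\le P_t$, and suppose that (8) fails. Then $\mathbf I+\mathbf{GK}^*\mathbf G^H\preceq\beta\mathbf I$. Since $P_t>c\ge2\tau$, the number $t=1-\tau/P_t$ satisfies $\log t\ge-2\tau/P_t$.

Apply (14) to $t\mathbf K^*$, and let $\mathbf S'=t\mathbf S+\mathbf{xx}^H$, which has trace at most $P_t$. Scaling $\mathbf K$ by $t$ lowers each of $f$ and $-f$ by at most $n_t\log(1/t)$. Hence (2) gives
$$R_1^*(\mathbf S')\ge R_1^*(\mathbf S)+n_t\log t+\Delta,\qquad R_2^*(\mathbf S')\ge R_2^*(\mathbf S)+n_t\log t.$$
The weighted sum increases by at least $\mu\Delta-2n_t\tau/P_t>0$, a contradiction. So every maximizing $\mathbf S$ satisfies (8), and Theorem 2 achieves its rectangle.

Finally, every Pareto point of the convex region $\mathcal C_s(P_t)$ maximizes a weighted sum in which one weight is at least $1/2$. This gives the last assertion once $P_t$ exceeds twice the larger of the two constants. ∎

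## Appendix C: Proof of Theorem 4

Let $m=m_1+m_2$ and $\mathbf\Omega=(\mathbf{FF}^H)^{-1}$. As $\mathbf S$ ranges over the feasible covariances, $\mathbf Q=\mathbf{FSF}^H/P_t$ ranges over the compact set $\{\mathbf Q\succeq0:\mathrm{Tr}(\mathbf{\Omega Q})\le1\}$. For $\mathbf Q\succ0$, let $\mathbf Q_{1|2}$ and $\mathbf Q_{2|1}$ be its Schur complements, and define
$$d(\mathbf Q)=\frac{|\mathbf Q|}{|\mathbf Q_{11}||\mathbf Q_{22}|}\le1,\qquad\Phi(\mathbf Q)=\log\big(|\mathbf Q_{1|2}||\mathbf Q_{2|1}|\big)=\log|\mathbf Q|+\log d(\mathbf Q).$$
Since $\Phi\to-\infty$ as $|\mathbf Q|\to0$, its maximum $\Phi^*$ is attained at a positive definite matrix. We have $\mathrm{diag}(\mathbf Q_{1|2},0)\preceq\mathbf Q$ and $\mathrm{diag}(0,\mathbf Q_{2|1})\preceq\mathbf Q$. So (2) shows that the sum capacity is at least $m\log P_t+\Phi^*$.

Suppose, for a contradiction, that linear precoding achieves $R_1+R_2\ge m\log P_t+\Phi^*-o(1)$ along a sequence $P_t\to\infty$. Let $P_t\mathbf Q^{(k)}$ be the time-averaged covariance of the centered signal $\mathbf FX_k$, and put $\mathbf Q=\mathbf Q^{(1)}+\mathbf Q^{(2)}$. Pass to subsequences along which these matrices converge, first in $n$ and then in $P_t$.

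*The limiting covariance.* Fano's inequality and secrecy give $nR_j\le I(X^n;Y_j^n|Y_{\bar j}^n)+o(n)$. By Gaussian maximum entropy,
$$R_j\le m_j\log P_t+\log\big|(\mathbf Q+\mathbf I/P_t)_{j|\bar j}\big|.$$
The limiting $\mathbf Q$ is therefore a positive definite maximizer of $\Phi$, and both bounds are asymptotically tight. With $d=d(\mathbf Q)$, this says
$$R_j-m_j\log P_t-\log|\mathbf Q_{jj}|\to\log d. \tag{15}$$

The matrix $\mathbf{FF}^H/m$ maximizes the determinant on the feasible set, and its value of $d(\cdot)$ is $d_0$. Comparing values of $\Phi$ gives $d\ge d_0$.

Also $d<1$. Otherwise $\log d(\cdot)$ would have zero gradient at $\mathbf Q$. Stationarity of $\Phi$ would then force $\mathbf Q^{-1}\propto\mathbf\Omega$, and hence $d_0=1$.

*The split between the encoders.* Normalize output $j$ by $\mathbf Q_{jj}^{-1/2}$. The limiting covariances take the form
$$\mathbf Q^{(1)}=\begin{bmatrix}\mathbf I-\mathbf D_1&\mathbf E_1\\\mathbf E_1^H&\mathbf D_2\end{bmatrix},\qquad\mathbf Q^{(2)}=\begin{bmatrix}\mathbf D_1&\mathbf E_2\\\mathbf E_2^H&\mathbf I-\mathbf D_2\end{bmatrix}.$$
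The bound $nR_j\le I(X_j^n;Y_j^n|X_{\bar j}^n)+o(n)$, together with (15), gives $|\mathbf I-\mathbf D_j|\ge d$. Since $0\preceq\mathbf D_j\preceq\mathbf I$, it follows that $\mathbf D_j\preceq(1-d)\mathbf I$.

We now use the genie of Etkin, Tse and Wang [20]. In the original coordinates, let $U_1=\mathbf GX_1+Z_2$ and $U_2=\mathbf HX_2+Z_1$. Independence of the encoders gives
$$I(X_j^n;Y_j^n,U_j^n)=h(U_j^n)-h(Z_{\bar j}^n)+h(Y_j^n|U_j^n)-h(U_{\bar j}^n).$$
Adding over $j$ and using Fano's inequality,
$$n(R_1+R_2)\le h(Y_1^n|U_1^n)+h(Y_2^n|U_2^n)-nm\log\pi e+o(n). \tag{16}$$

In the normalized coordinates, estimate $Y_1$ by $\mathbf E_1U_1/(1-d)$. The error covariance divided by $P_t$ tends to
$$\mathbf I-\frac{2\mathbf E_1\mathbf E_1^H}{1-d}+\frac{\mathbf E_1\mathbf D_2\mathbf E_1^H}{(1-d)^2}\preceq\mathbf I-\frac{\mathbf E_1\mathbf E_1^H}{1-d}.$$
Its log-determinant is at most $-\|\mathbf E_1\|_F^2/(1-d)$. The same argument applies to $Y_2$ with the estimate $\mathbf E_2^HU_2/(1-d)$. With $\mathbf E=\mathbf E_1+\mathbf E_2$, equations (15) and (16) yield
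$$2\log d\le-\frac{\|\mathbf E_1\|_F^2+\|\mathbf E_2\|_F^2}{1-d}\le-\frac{\|\mathbf E\|_F^2}{2(1-d)}\le-\frac12.$$
The last step uses $d=|\mathbf I-\mathbf{EE}^H|\ge1-\|\mathbf E\|_F^2$. Thus $d_0\le d\le e^{-1/4}$, a contradiction. ∎

## Appendix D: Proofs of Theorem 5(ii) and Corollary 2

*Theorem 5(ii).* The inputs satisfy $\mathrm{Cov}(X_k)\preceq\mathbf S_k$. Given $D=(D_k)_{k<N}$, the vector $B_N$ has precision $\sum_k\mathbf C_{1k}^H\mathbf C_{1k}=\mathbf C_1^H\mathbf C_1$. The stacked input is $\mathbf S^{1/2}\mathbf C_1B_N$ plus a function of $D$. Hence (3) gives
$$\nu:=h(B_N|D,Y_1)=\log|\pi e\mathbf\Lambda_1^{-1}|,\qquad\gamma:=h(B_N|D,Y_2)=b\log\pi e.$$
Condition (ii) says that $h(D_k|D_{<k},Y_1)\le\nu$ for all $k<N$.

Scale the inputs and quantize the $B_k$ as in Appendix A, with total entropy error at most $\epsilon$. Put $\hat D_k=\hat B_k-\hat B_N$ and $c=2b\log(1/\delta)$. Draw a uniform matrix $\mathbf M=[\mathbf M_0;\mathbf M_1]$ of rate $\gamma+c-2\epsilon$, in which $\mathbf M_0$ has rate $\nu+c+2\epsilon$. Choose any transmitter $k_0$, and set
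$$F_k=\mathbf M_0\hat B_k^n\quad(1\le k\le N),\qquad W_{1k_0}=\mathbf M_1\hat B_{k_0}^n.$$

From $F$, receiver 1 knows the $\mathbf M_0$-hashes of $\hat D_1^n,\dots,\hat D_{N-1}^n,\hat B_N^n$. It recovers these sequences in that order by Lemma 3(a), and so obtains the message.

For secrecy, note that $H(\hat B_{k_0}|\hat D,Y_2)=H(\hat B_N|\hat D,Y_2)$. By Lemma 3(b), $\mathbf M\hat B_{k_0}^n$ is nearly uniform given $(\mathbf M,\hat D^n,Y_2^n)$. All of $F$ is a function of $(\mathbf M,\hat D^n,\mathbf M_0\hat B_{k_0}^n)$. Hence $W_{1k_0}$ is nearly uniform given $(\mathbf M,F,Y_2^n)$.

Lemma 4 now gives transmitter $k_0$ the rate $\gamma-\nu-4\epsilon=\log|\mathbf\Lambda_1|-4\epsilon$. Time sharing over $k_0$ and letting $\epsilon\to0$ yields the simplex. ∎

*Corollary 2.* For $X\sim\mathcal{CN}(0,\mathbf I)$ we have $q_j(\mathbf v)=\mathrm{Var}(\mathbf v^HX|Y_j)$. By Lemma 1, $V_1\propto\mathbf v^HX$ and $V_2\propto\mathbf u^HX$.

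Condition (i) reads $\mathrm{Var}(A_1|V_1,Y_2)\ge\mathrm{Var}(V_1|Y_2)$, which is unchanged by a common rescaling. Take $A_k=\bar v_kX_k$. The product of the two sides is then $|\mathrm{Cov}(A_1,A_2|Y_2)|=|v_1v_2|^2/s_2$, and the right side is $q_2(\mathbf v)$. So (i) is the first inequality in (11).

If the second inequality holds, then $u_1u_2\ne0$. Since $\mathbf u^H\mathbf C_1=0$, both entries of $\mathbf C_1$ are nonzero, and after a common rescaling $D_1=\mathbf u^HX$. Condition (ii) reads $\mathrm{Var}(D_1|Y_1)\le\mathrm{Var}(B_2|D_1,Y_1)$. The product of the two sides is $|u_1u_2|^2/s_1$, and the left side is $q_1(\mathbf u)$. So (ii) holds.

It remains to derive (11) from (12). Let $\mathbf J=\mathbf C^H\mathbf C$. By (3), $|\mathbf J|=1/s_2$, $\lambda_1\lambda_2=s_1/s_2$ and $|\mathbf I-\mathbf J|=|\mathbf\Lambda-\mathbf J|=0$. Eliminating $J_{11}$ from the last two equations gives
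$$(\lambda_1-\lambda_2)J_{22}=\lambda_2(\lambda_1-1)+|\mathbf J|(1-\lambda_2).$$
If $s_1\ge s_2$, then $\lambda_1\lambda_2\ge1$, and
$$\frac1{q_2(\mathbf v)}=\mathrm{Var}(V_1)=\frac{J_{22}}{|\mathbf J|}\ge\frac{s_1(\lambda_1-1)}{\lambda_1^2-\lambda_1\lambda_2}\ge\frac{s_1}{\lambda_1+1}.$$
If $s_1<s_2$, exchanging the receivers gives
$$\frac1{q_1(\mathbf u)}\ge\frac{s_2}{1+1/\lambda_2}=\frac{s_1}{\lambda_1+\lambda_1\lambda_2}\ge\frac{s_1}{\lambda_1+1}.$$
In either case (12) implies (11). ∎
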